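\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}
\newcommand{\hA}{\widehat{\mathbf A}}
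\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Sharp Toeplitz representations]{Sharp Toeplitz Representations\\ for Operators on Singular Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L80; Secondary 47B10, 47B35, 58J40}
\keywords{Manifolds with singularities, Toeplitz quantization, Guillemin transform, Schatten classes, Witten deformation}

\begin{abstract}
On an $n$-dimensional manifold with conical singularities, $n\ge2$, we determine when zero-order pseudodifferential operators can be represented, modulo the Schatten class $\fS_q$, as Toeplitz operators whose projection commutes with the symbols modulo $\fS_p$. This is possible if and only if $p>2n-1$, $q>n$, and $\max(p,q)>2n$. Two isometric transforms, each defined for the entire symbol algebra, cover the whole range. The same criterion holds on manifolds with corners.
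\end{abstract}

\maketitle

\section*{Introduction}

The principal symbols of zero-order pseudodifferential operators on a manifold $M$ with conical singularities generate a noncommutative $C^*$-algebra $\cA$. To express the index by a cyclic cocycle on the symbols (see Connes~\cite{Con}), one looks for a representation $\pi$ of $\cA$ in a Hilbert space $\cH$ and an almost isometry $\Ga:L^2(M)\to\cH$ that turns each operator $\ha$ with symbol $a$ into a Toeplitz operator. If $P$ is the projection onto $\Ran\Ga$, the quality of this representation is measured by two Schatten exponents:
\begin{equation}\label{type}
 [P,\pi(a)]\in\fS_p,\qquad \Ga^*\pi(a)\Ga-\ha\in\fS_q .
\end{equation}
The first controls the degree of the index cocycle. The second says how accurately the operators themselves are reproduced.

On closed manifolds such a transform is due to Guillemin~\cite{Gui}; see also Boutet de Monvel--Guillemin~\cite{BoGu}. Nazaikinskii--Rozenblum--Savin--Sternin \cite[Theorem~1.3]{NRSS} extended it to the conical case, for the subalgebra of symbols that do not depend on the radial variable near the singularity. They state \eqref{type} with $p=q=k$ for all $k>2n-1$, where $n=\dim M$. Their argument, however, gives only $k>2n$: it assigns the Sobolev order $-1$ to the commutator of the Szeg\H o projection with a smooth function, whereas this order is $-1/2$. (For the Szeg\H o projection of the ball, the threshold $2n$ goes back to Feldman--Rochberg~\cite{FeRo}.)

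In the smooth case, the Dirac operator on $S^*M$ gives a quantization in the same $K$-homology class with $p>2n-1$ (Baum--Douglas~\cite{BaDo}; see also Epstein--Melrose~\cite{EpMe}). Extensions of commutative algebras by Schatten ideals were studied by Douglas--Voiculescu~\cite{DoVo}, Gong~\cite{Gong}, and Goffeng~\cite{Gof}. For the conical symbol algebra, finding a Dirac operator is posed as an open problem in~\cite{NRSS}. Later index theory in this setting, such as Debord--Lescure--Nistor~\cite{DLN} and Lesch--Moscovici--Pflaum~\cite{LMP}, uses groupoids or algebras of functions, and we know of no improvement of the theorem in~\cite{NRSS}.

In the present paper we show that, for $n\ge2$, one can achieve \eqref{type} on the entire algebra of smooth symbols if and only if
\begin{equation}\label{range}
 p>2n-1,\qquad q>n,\qquad \max(p,q)>2n .
\end{equation}
The result has three parts.
\begin{itemize}
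\item One isometry works for all $p>2n$ and $q>n$. We find the exact order of the singular values for it. This order contains a logarithm, which is caused by the conical point.
\item Another isometry works for all $p>2n-1$ and $q>2n$. Thus the summability announced in~\cite{NRSS} can be attained, by a different projection.
\item Nothing better is possible. In particular, no transform has $p=q=2n$, so the theorem of~\cite{NRSS} needs the correction indicated above.
\end{itemize}

The first transform uses the gluing of~\cite{NRSS}, with the place of gluing moved toward the conical point as the frequency grows. The second is our main construction. It replaces a rank one projection onto a wave packet, step by step, by projections of higher rank that commute with the symbols more accurately. The intermediate steps are confined to layers of phase space thin enough not to spoil the exponent $2n-1$. The resulting projection is not obtained from a local operator, so the problem of the Dirac operator itself remains open.

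Section~1 contains the main theorem and the first transform. The second transform is constructed in Section~2, and the lower bounds are proved in Section~3. The Appendix treats manifolds with corners. We use the standard pseudodifferential calculus (H\"ormander~\cite[Chap.~XVIII]{Hor}) freely, including symbols whose values are operators between Hilbert spaces.

\section{Toeplitz representations on a manifold with conical singularities}

\subsection{Operators and symbols}

\subsubsection*{Cylindrical coordinates}
Let $M$ be a compact manifold of dimension $n\ge2$ with conical singularities, and let $\Omega$ be the union of the bases of the cones. We regard the smooth part $M^\circ$ as a Riemannian manifold with a smooth function $t\ge0$ such that $\{t\ge1\}$ is the cylinder $\Omega\times[1,\infty)$. This metric defines $L^2(M)$. Put $C_\Omega=\Omega\times\mathbb R$. The cosphere bundle $S^*M$ is the compactification of $S^*M^\circ$ with boundary defining function $e^{-t}$.

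Fix a smooth nondecreasing function $\varphi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $(x,\xi)\in T^*M^\circ$ we write
\[
 \chi=\varphi(t-1),\qquad \la=|\xi|,\qquad \ell=2\log\la-t .
\]

\subsubsection*{Quantization}
Choose a finite atlas $\{U_\nu\}$, orthonormal frames over the $U_\nu$, a partition of unity $\sum\phi_\nu^2=1$, and cutoffs $\widetilde\phi_\nu$ equal to $1$ near $\supp\phi_\nu$, all translation invariant for large $t$. The symbol classes $S^m_{\rho,\delta}$ are defined by estimates uniform in these charts, and
\[
 \Op(b)=\sum\nolimits_\nu(\phi_\nu^2b)(x,-i\partial_x)\,\widetilde\phi_\nu .
\]
Let $\Psi_u^m$ consist of the operators $\Op(b)$, $b\in S^m_{1,0}$, plus operators whose kernels have all derivatives $O((1+\operatorname{dist}(x,x'))^{-\infty})$. Let $\dot\Psi^m$ consist of those $T$ for which $t^NT\in\Psi^m_u$ for all $N\ge0$.

\subsubsection*{The symbol algebra}
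As in~\cite{NRSS}, an element of $\cA_\infty$ is a pair $a=(A,\mathbf A)$. The interior symbol $A\in C^\infty(S^*M)$ is extended to $T^*M^\circ$ smoothly, and homogeneously of degree zero for $\la\ge1/10$. The conormal symbol $\mathbf A$ is a classical parameter-dependent operator of order zero on $\Omega$. It defines a translation invariant operator $\hA=\mathbf A(-i\partial_t)$ on $C_\Omega$, whose principal symbol must equal the boundary value $A_\infty$ of $A$. The closure of $\cA_\infty$ in $C(S^*M)\oplus B(L^2(C_\Omega))$ is $\cA$. The operators
\[
 \ha=\chi\hA\chi+\Op(A-\chi^2A_\infty)+T,\qquad T\in\dot\Psi^{-1},
\]
form a $*$-algebra $\Psi(M)$, and $\ha\mapsto a$ is a $*$-homomorphism. The term $T$ accounts for the freedom in the usual quantization by partitions of unity.

\subsection{The main theorem}

For a unital $*$-representation $\pi$ of $\cA$ in $\cH$ and a bounded operator $\Ga:L^2(M)\to\cH$, put
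\[
 K(\ha)=\Ga^*\pi(a)\Ga-\ha,\qquad D(\ha)=\pi(a)\Ga-\Ga\ha .
\]
Direct multiplication gives
\begin{equation}\label{DD}
 D(\ha)^*D(\ha)=K(\ha^*\ha)-K(\ha^*)\ha-\ha^*K(\ha)+\ha^*K(1)\ha .
\end{equation}

\begin{definition}
The pair $(\pi,\Ga)$ is a \emph{Toeplitz representation} if all $K(\ha)$ are compact. Then $\Ga^*\Ga-1$ is compact and $\Ran\Ga$ is closed; we denote the orthogonal projection onto $\Ran\Ga$ by $P$. The representation has \emph{type} $(p,q)$ if \eqref{type} holds for all $\ha\in\Psi(M)$.
\end{definition}

We write $s_j$ for singular values and set $\omega_j=(j^{-1}\log(j+1))^{1/(2n)}$.

\begin{theorem}\label{main}
The following assertions hold.
\begin{itemize}
\item[\textup{1.}] There is a Toeplitz representation with isometric $\Ga$ such that
\[
 s_j([P,\pi(a)])=O(\omega_j),\qquad s_j(K(\ha))=O(\omega_j^2)
 \qquad\text{for all }\ha\in\Psi(M).
\]
\item[\textup{2.}] There is a Toeplitz representation with isometric $\Ga$ that has type $(p,q)$ for all $p>2n-1$ and $q>2n$.
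\item[\textup{3.}] A Toeplitz representation of type $(p,q)$ exists if and only if \eqref{range} holds.
\item[\textup{4.}] Assertion~\textup1 becomes false if either $O$ is replaced by $o$.
\end{itemize}
\end{theorem}

Assertion~2 gives an index formula with $2n$ commutators, which corresponds to a cocycle of degree $2n-1=\dim S^*M$.

\begin{corollary}
Let $a$ be an invertible matrix over $\cA_\infty$, let $\pi$ and $P$ be as in assertion~\textup2, and put $u=\pi(a)$. Then
\[
 \ind\ha=(-1)^n\Tr P\bigl\{([P,u^{-1}][P,u])^n-([P,u][P,u^{-1}])^n\bigr\}.
\]
\end{corollary}

\begin{proof}
We have $\ind\ha=\ind PuP$ and $P-Pu^{-1}PuP=-P[P,u^{-1}][P,u]\in\fS_n$, and similarly with $u$ and $u^{-1}$ interchanged. Apply Calder\'on's trace formula for the index.
\end{proof}

\subsection{Proof of assertion 1}\label{first}

Let $\cI$ be the ideal of operators with $s_j=O(\omega_j^2)$. In this subsection, $\equiv$ means equality modulo $\cI$.

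\subsubsection*{Operators of order $-1$}
Let $\Psi^m_+$ consist of the operators $\Op(b)+T$, where $b\in S^m_{1,0}$ is supported in $\{\ell\ge0\}$ and $T\in\dot\Psi^{-\infty}$. On $\{\ell\ge0\}$, any power of $t$ is dominated by an arbitrarily small power of $\la$. Hence the symbol expansions for products and adjoints show that $\Psi_+$ is a $*$-ideal in $\Psi_u$ with the usual symbol calculus.

We claim that
\begin{equation}\label{minusone}
 \Psi_+^{-1}+\dot\Psi^{-1}\subset\cI .
\end{equation}
Indeed, a symbol of order $-1$ localized to $\la\asymp2^l$ and to a unit interval in $t$ gives an operator of trace norm $O(2^{l(n-1)})$. So, for an operator in \eqref{minusone}, the part with $\la\le\La$ has trace norm $O(\La^{n-1}\log\La)$, and the rest has norm $O(\La^{-1})$. Therefore $s_j=O(\La^{-1})$ for $j\ge\La^n\log\La$.

\subsubsection*{The interior transform}
We use the following theorem of Guillemin~\cite{Gui}. For a closed manifold $M'$ there is an isometry $\mathrm T:L^2(M')\to L^2(S^*M')$ such that, for every smooth $b$, the operator $\mathrm T^*b\mathrm T$ is pseudodifferential of order zero with principal symbol $b$. The remainder of order $-1$ depends continuously on $b$, by the closed graph theorem.

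Take a partition of unity $\sum_{j\ge0}f_j^2=1$ on $M^\circ$ with compact supports, in which the $f_j$, $j\ge1$, are translates of one function. Take similar cutoffs $\widetilde f_j$ equal to $1$ near $\supp f_j$. Embed a neighborhood of $\supp\widetilde f_j$ isometrically in a closed manifold, the same one for all $j\ge1$, and put
\[
 \cT u=(\widetilde f_j\mathrm Tf_ju)_j\in\bigoplus\nolimits_jL^2(S^*M^\circ).
\]
Then $\cT^*A\cT-\ha\in\Psi_u^{-1}$. By \eqref{DD} applied to $\cT$,
\begin{equation}\label{half}
 \|(A\cT-\cT\ha)u\|\le C\|u\|_{H^{-1/2}} .
\end{equation}

\subsubsection*{The gluing}
Let $\cA$ act on $\cH_0=\bigl(\bigoplus_jL^2(S^*M^\circ)\bigr)\oplus L^2(C_\Omega)$ by $\pi_0(a)=A\oplus\hA$. Put
\[
 \vt=\tfrac\pi2\varphi(\ell),\qquad X=\Op(\sin\vt),\qquad X'=\Op(\cos\vt),\qquad G=\cT X\oplus\chi X' .
\]
Since $X$ and $1-X'$ belong to $\Psi_+^0$, \eqref{minusone} gives
\[
 [\ha,X]\equiv[\ha,X']\equiv0,\qquad X^*X+X'^*X'\equiv1,\qquad(\cT^*A\cT-\ha)X\equiv0 .
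\]
Up to a smooth rapidly decreasing kernel, $\hA\chi-\chi\ha$ is an element of $\dot\Psi^0$ with principal symbol $\chi(A_\infty-A)$. This symbol is $O(e^{-t})$ with all derivatives, and $e^{-t/2}\le e\la^{-1}$ on $\supp\cos\vt$. By \eqref{minusone},
\begin{equation}\label{far}
 (\hA\chi-\chi\ha)X'\equiv0,\qquad\text{and likewise}\quad(1-\chi^2)X'\equiv0 .
\end{equation}
It follows that
\begin{equation}\label{Gprop}
 G^*\pi_0(a)G\equiv\ha,\qquad \pi_0(a)G-G\ha\equiv(A\cT-\cT\ha)X\oplus0 .
\end{equation}

In particular, $G^*G\equiv1$. As $\Ran G$ has infinite codimension, a finite rank perturbation makes $G$ injective. Then $\Ga_0=G(G^*G)^{-1/2}$ is an isometry and $\Ga_0\equiv G$, so that $K(\ha)\in\cI$. By \eqref{DD}, $s_j(D(\ha))=O(\omega_j)$. Assertion~1 now follows from
\[
 [\pi_0(a),P]=D(\ha)\Ga_0^*-\Ga_0D(\ha^*)^* .
\]

For later use, note that \eqref{half} and \eqref{Gprop} also give
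\begin{equation}\label{defect}
 \pi_0(a)\Ga_0-\Ga_0\ha\equiv Y\Op(\la^{-1/2}\sin\vt)
\end{equation}
with a bounded operator $Y$ depending on $\ha$.

\section{A Toeplitz quantization of order $2n-1$}

\subsection{Admissible operators and symbol estimates}

\begin{definition}
A bounded operator between two spaces carrying $*$-representations of $\Psi(M)$ is \emph{$p$-admissible} if it intertwines them modulo $\fS_{p'}$ for every $p'>p$.
\end{definition}

This property is preserved by sums, products, adjoints, and holomorphic functional calculus. Representations of $\cA$ and of $C(S^*M)$ are viewed as representations of $\Psi(M)$ through the symbols.

\subsubsection*{Absorption of a module}
The next lemma is a version of Voiculescu's absorption theorem for normed ideals~\cite{Voi}.

\begin{lemma}\label{absorb}
For every unital representation $\varrho$ of $C(S^*M)$ in a separable Hilbert space $L$, there is a $(2n-1)$-admissible unitary $V:L^2(M)\to L^2(M)\oplus L$.
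\end{lemma}

\begin{proof}
Put $d=2n-1$ and write $L'=L\oplus L\oplus\cdots$ as a sum of cyclic modules $L^2(S^*M,\mu_k)$, $k\ge1$. Take nested Borel partitions of $S^*M$, the $l$th having $O(2^{dl})$ cells of diameter $O(2^{-l})$. The $k$th summand has an orthonormal Haar basis starting at level $k$. For each $l\ge k$, this basis has $O(2^{dl})$ vectors, each supported in one cell of level $l$.

Choose a point of $S^*M^\circ$ within distance $2^{-l}$ of each cell. Let $\varrho'(A)$ multiply a basis vector by the value of $A$ at the point chosen for its cell. For smooth $A$ and $p>d$, the $\fS_p$ norm of $\varrho(A)^{\oplus\infty}-\varrho'(A)$ is at most $C\sum_k\sum_{l\ge k}2^{-l(1-d/p)}<\infty$.

Number the basis vectors, and let $z_j$ be the corresponding points. The normalized semiclassical wave packets $f_h$ at $z_j$ tend weakly to zero and satisfy $\|(\ha-A(z_j))f_h\|\le C_jC(\ha)h^{1/2}$. Taking $h$ small and orthogonalizing successively, we obtain an orthonormal sequence $f_j$ with $\|(\ha-A(z_j))f_j\|\le C'(\ha)2^{-j}$ for all $\ha$. It defines a $d$-admissible isometry $V_0:L'\to L^2(M)$. If $S$ is the backward shift on $L'$ and $S_1:L'\to L$ is the first component, then
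\[
 V=(1-V_0V_0^*+V_0SV_0^*)\oplus S_1V_0^*
\]
is the required unitary.
\end{proof}

\subsubsection*{Norm estimates}
We use the following standard facts. All bounds are uniform on bounded sets of symbols.
\begin{itemize}
\item[(C1)] If $\delta\le\rho$ and $\delta<1$, then symbols in $S^0_{\rho,\delta}$ give bounded operators. If such a symbol is $O(\la^{-s})$, then it lies in $S^{-s'}_{\rho,\delta}$ for every $s'<s$, by the interpolation inequalities for derivatives. For the same reason, $\|\Op(b)\|\to0$ as $\sup\|b\|\to0$.
\item[(C2)] Let $1-\rho\le\delta<\rho$, let $b,c\in S^0_{\rho,\delta}$, and let $b$ vanish for $\la\le R$. Then the norms of
\[
 \Op(b)^*-\Op(b^*),\quad\Op(b)\Op(c)-\Op(bc),\quad\Op(c)\Op(b)-\Op(cb)
\]
tend to zero as $R\to\infty$. By the square root argument, if $c$ is constant for $\la\le R$, then $\|\Op(c)\|\le\sup\|c\|+o(1)$.
\end{itemize}

\subsubsection*{Schatten estimates}
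We say that $Z\subset T^*M^\circ$ has \emph{growth} $\alpha$ if $\vol(Z\cap\{\la\le\La\})=O(\La^{\alpha'})$ for all $\alpha'>\alpha$. The set $\{\ell\ge-2\}$ has growth $n$.

\begin{lemma}\label{schatten}
Let $p\ge2$.

\textup{1)} Suppose that $b\in S^{-s}_{\rho,\delta}$, with $\rho,\delta$ as in \textup{(C1)}, vanishes for $\la\le R$, and that $\int_{\la\le\La}\rank b\,dx\,d\xi=O(\La^\alpha)$. If $ps>\alpha$, then $\|\Op(b)\|_p=O(R^{\alpha/p-s})$.

\textup{2)} Suppose that $b\in S^0_{1/2,1/2}$ takes values in a Hilbert space and is supported in $\{\ell\ge0\}$, and that $\supp db$ has growth $\alpha$. If $p>\max(2\alpha,n)$, then $\Op(b)\ha-\Op(Ab)\in\fS_p$. For scalar $b$, also $[\ha,\Op(b)]\in\fS_p$.

\textup{3)} Suppose that $b\in S^0_{1/2,1/2}$ and $c\in S^{-1/2}_{1,0}$ are scalar, $\supp c\subset\{\ell\ge0\}$, and $\supp b\cap\supp c$ has growth $\alpha$. If $p>2\alpha$, then $\Op(c)\Op(b)\in\fS_p$.
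\end{lemma}

\begin{proof}
1) The dyadic piece $T$ with $\la\asymp\La$ satisfies $\|T\|=O(\La^{-s})$ and $\|T\|_2^2=O(\La^{\alpha-2s})$. Use $\|T\|_p^p\le\|T\|^{p-2}\|T\|_2^2$ and sum over the pieces.

2) In the chart $U_\nu$, expand the composition of $\phi_\nu^2b$ with the full symbol of $\ha$, in either order. Each step of the expansion lowers the order by $1/2$. Since $t\le2\log\la$ on $\supp b$, a sufficiently late remainder is Hilbert--Schmidt, and so are the terms off the diagonal. Apart from $\phi_\nu^2Ab$, two kinds of terms remain. Those in which $b$ is differentiated have order $-1/2$ and are supported in $\supp db$. The others have order $-1$ and are supported in $\{\ell\ge0\}$. Apply~1) to both kinds.

3) The same expansion gives terms of order $-1/2$ supported in $\supp b\cap\supp c$.
\end{proof}

\subsection{A chain of projections}

Let $F$ be the space of square integrable differential forms on the sphere $S^{n-1}$, and put
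\[
 \cL=\bigoplus_{i\ge0}\bigoplus_\nu L^2(U_\nu,F).
\]
The frames identify $U_\nu\times S^{n-1}$ with $S^*U_\nu$, so $C(S^*M)$ acts on $\cL$ by multiplication. Denote this action by $\varrho$. In all spaces of forms, $\Pi$ denotes the projection onto the forms of odd degree. Put $\cL^-=\Pi\cL$.

Fix an integer $m\ge10$ and set
\[
 \e=\frac1{2m+10},\qquad\rho_i=\tfrac12+(i+3)\e,\qquad\delta_i=\tfrac12+(i-3)\e,\qquad\cS_i=S^0_{\rho_i,\delta_i}.
\]
Fact (C2) applies to each $\cS_i$, $0\le i\le m$.

\begin{proposition}\label{chain}
For large $\la$ there exist a symbol $g$ with values in the unit ball of $(1-\Pi)\cL$ and symbols $w_1,\dots,w_m$, $e_0,\dots,e_m$ with values in $B(\cL)$, $e_i=e_i^*$, that have the following properties. Here $w_0:\mathbb C\oplus\cL^-\to\cL$ is given by $w_0(z,y)=zg+y$, and $e_{-1}=1$.
\begin{itemize}
\item[\textup{1)}] For $0\le i\le m$, the symbols $w_i,e_i,e_{i-1}$ belong to $\cS_i$, and
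\[
 w_i^*w_i-e_{i-1},\quad w_iw_i^*-e_i,\quad e_i^2-e_i\quad\text{are }O(\la^{-\e}).
\]
\item[\textup{2)}] $\|(\varrho(A)-A(x,\xi))g\|\le C\|A\|_{C^1}\la^{-1/2+5\e}$.
\item[\textup{3)}] For $1\le i\le m$, the commutators of $\varrho(A)$ with $w_i$ and $e_i$ have norm at most $C\|A\|_{C^1}\la^{-1/2-(i-7)\e}$ and rank at most $C\la^{2(n-1)i\e}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the Witten operator.} For $k\in\mathbb R^n$ and $\theta\in S^{n-1}$, consider Witten's deformation~\cite{Wit}
\[
 d_k=e^{k\cdot\theta}\,d\,e^{-k\cdot\theta},\qquad B_k=d_k+d_k^*\quad\text{in }F .
\]
The difference $B_k-B_0$ is a bundle endomorphism, linear in $k$. If $\sigma$ is the sine of the angle between $\theta$ and $k$, then
\begin{equation}\label{bochner}
 B_k^2=B_0^2+|k|^2\sigma^2+O(|k|).
\end{equation}
The kernel of $B_k$ is spanned by the unit vectors $\psi$ and $\psi'$ that are positive multiples of $e^{k\cdot\theta}$ and of $e^{-k\cdot\theta}$ times the volume form. The function $k\cdot\theta$ has exactly two critical points, both nondegenerate. Hence, by the harmonic approximation \cite[Chap.~11]{CFKS}, all other eigenvalues of $B_k^2$ are at least $c|k|$ for large $|k|$.

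Let $1\le|k|\le\mu^2$, and let $F(\mu)$ be the spectral subspace $\{|B_k|\le2\mu\}$. By \eqref{bochner},
\begin{equation}\label{apriori}
 \|B_0u\|+|k|\,\|\sigma u\|\le C\mu\|u\|,\qquad u\in F(\mu).
\end{equation}
By \eqref{bochner} and the Golden--Thompson inequality,
\begin{equation}\label{rank}
 \dim F(\mu)\le e^4\Tr e^{-B_k^2/\mu^2}\le C\mu^{n-1}\!\int e^{-|k|^2\sigma^2/\mu^2}d\theta\le C\Bigl(\frac{\mu^2}{|k|}\Bigr)^{n-1}.
\end{equation}
Finally, let $f'\in C_0^\infty(\mathbb R)$, and let $\eta$ be a function on the sphere. The Fourier representation of $f$ and Duhamel's formula give, for all $k$ and $\mu>0$,
\begin{equation}\label{duhamel}
 \|\partial_k^\alpha(\mu\partial_\mu)^lf(B_k/\mu)\|\le C\mu^{-|\alpha|},\qquad
 \|[f(B_k/\mu),\eta]\|\le C\mu^{-1}\|\eta\|_{C^1}.
\end{equation}

These constructions are $O(n)$-equivariant, so they make sense in the space $F_x$ of forms on $S^*_xM$. From now on,
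\[
 k=\la^{-10\e}\xi,\qquad B=B_k,\qquad\mu_i=\la^{1/2+(i-6)\e}.
\]
Thus $\mu_0\ge\la^\e$, $\mu_1^2=|k|$, and $\mu_m=\la^{-\e}|k|$. By \eqref{duhamel} and the chain rule, in each frame
\begin{equation}\label{class}
 f(B/\mu_{i-1})\in S^0_{\rho_i,1-\rho_i},\qquad1\le i\le m+1 .
\end{equation}

\emph{Step 2: projections in the fiber.} We use a compactly supported version of the graph projection of $B/\mu_i$ (cf.\ Elliott--Natsume--Nest~\cite{ENN}). Choose smooth functions $\mathsf s\ge0$ (even) and $\mathsf c$ (odd) with $\mathsf s^2+\mathsf c^2=1$, such that $\mathsf s=1$ on $[-\frac12,\frac12]$ and $\mathsf s=0$ outside $[-1,1]$. Put
\[
 u_i=(\mathsf s+\mathsf c)(B/\mu_i)\,(1-\Pi).
\]
Since $B$ reverses parity, $u_i^*u_i=1-\Pi$. So $u_iu_i^*$ is a projection, and it equals $\Pi$ on $\{|B|\ge\mu_i\}$. By the spectral gap, for large $\la$,
\begin{equation}\label{start}
 u_0u_0^*-\Pi=\psi\psi^*+(-1)^{n-1}\psi'\psi'^* .
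\end{equation}
For $i\ge1$, put $\Theta_i=\frac\pi2\mathsf s(B/(2\mu_i))$ and define on $F_x\oplus F_x$
\[
 v_i=\begin{pmatrix}\cos\Theta_i&-\sin\Theta_i\\ \sin\Theta_i&\cos\Theta_i\end{pmatrix}
 \begin{pmatrix}u_iu_{i-1}^*&0\\0&\Pi\end{pmatrix}.
\]
The rotation commutes with $\Pi$ and interchanges the summands on $\{|B|\le\mu_i\}$. Therefore
\begin{equation}\label{vv}
 v_i^*v_i=u_{i-1}u_{i-1}^*\oplus\Pi,\qquad v_iv_i^*=\Pi\oplus u_iu_i^* .
\end{equation}
The entries of $v_i-\Pi$ act in $F(\mu_i)$ and vanish on its orthogonal complement.

\emph{Step 3: transfer to $\cL$.} Fix $\beta\in C_0^\infty(\mathbb R^n)$ with $\|\beta\|_{L^2}=1$. Let $O_\nu(x):F_x\to F$ be the unitary given by the frame. For large $\la$, the formula
\[
 \iota_iu=\bigl(\phi_\nu(x)\,\mu_{i+2}^{n/2}\,\beta(\mu_{i+2}(\,\cdot-x))\,O_\nu(x)u\bigr)_\nu
\]
defines an isometry of $F_x$ into the $i$th summand of $\cL$. Let $0\le\eta\le1$ be a smooth function of $\theta\cdot\xi/\la$, equal to $1$ for arguments $\ge\frac12$ and to $0$ for arguments $\le0$. Put $j_i=\iota_i\,\mathsf s(B_0/\mu_{i+2})\,\eta$, let $J_i$ be the row $(j_{i-1},j_i)$, and define
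\[
 g=j_0\psi,\qquad e_i=\Pi+j_i(u_iu_i^*-\Pi)j_i^*,\qquad w_i=\Pi+J_i(v_i-\Pi)J_i^* .
\]

In any frame, $j_i\in S^0_{1,\delta_i}$. Indeed, an $x$-derivative of the factor $\beta$ costs $\mu_{i+2}$. An $x$-derivative of a change of frame is a first order differential operator on the sphere, which also costs $\mu_{i+2}$ owing to the factor $\mathsf s(B_0/\mu_{i+2})$. Each $\xi$-derivative gains $\la^{-1}$. Next, $\psi\psi^*$ is the restriction of $\mathsf s(B/\mu_0)$ to functions, and $\partial\psi=\partial(\psi\psi^*)\psi$ because $\psi$ is real. By induction, $\psi$ obeys the symbol estimates of $\psi\psi^*$. Together with \eqref{class}, this proves the membership statements in~1).

Write $\sim$ for equality up to $O(\la^{-\e})$. Let $b,b'$ be entries of $v_i-\Pi$, of its adjoint, or of the differences between the operators \eqref{vv} and $\Pi$. Let $j,j',j''\in\{j_{i-1},j_i\}$. By \eqref{apriori} and \eqref{duhamel}, and since $\eta(1-\eta)\le C\sigma$,
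\[
 \eta b\sim b\eta,\qquad\eta(1-\eta)b\sim0,\qquad\mathsf s(B_0/\mu_l)b\sim b\quad(l\ge i+1).
\]
Hence $j^*jb'\sim\eta^2b'$ and $j'b\,j^*j\,b'j''^*\sim j'bb'j''^*$. Moreover, $j\Pi=\Pi j$ and $j_{i-1}^*j_i=0$. So the relations \eqref{vv}, and the idempotency of their right-hand sides, pass to $w_i$, $e_{i-1}$, $e_i$ up to $\sim$. This proves~1) for $i\ge1$. For $i=0$, use \eqref{start}: the vectors $\eta\psi'$ and $(1-\eta)\psi$ are exponentially small, and $\mathsf s(B_0/\mu_2)\psi\sim\psi$ by \eqref{apriori} with $\mu=\mu_1$.

By \eqref{duhamel} and the size of the support of $\iota_iu$,
\[
 \|\varrho(A)j_i-j_iA(x,\cdot)\|\le C\|A\|_{C^1}\mu_{i+2}^{-1}.
\]
Now 2) follows, since $\eta\,|A(x,\cdot)-A(x,\xi)|\le C\|A\|_{C^1}\sigma$ and $\|\sigma\psi\|\le C\mu_1^{-1}$. The commutators in 3) are at most $C\|A\|_{C^1}\mu_{i-1}^{-1}$ by \eqref{duhamel}, and their rank is bounded by \eqref{rank}.
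\end{proof}

\subsection{Proof of assertion 2}

We shall choose numbers $R_{10},R_{11},\dots$ with $R_{m+1}\ge2R_m$ and use the chain of length $m$ in the shell $R_m\le\la\le R_{m+1}$. Objects belonging to this shell get the superscript $m$ when necessary. Constants may depend on $m$ but not on the numbers $R_l$. We write $\approx$ if the norm of the difference tends to zero as $R_m\to\infty$, uniformly in $R_{m+1}$.

\subsubsection*{The layers}
Put $h_1=\ell$, $h_2=\log(\la/R_m)$, $h_3=\log(R_{m+1}/\la)$, and
\[
 \zeta=\prod_{l=1}^3\varphi(h_l+3),\qquad
 \vt_i=\frac\pi2\prod_{l=1}^3\varphi(\la^{1-\rho_i}h_l),\qquad
 \chi_i=\sin\vt_i\cos\vt_{i+1}
\]
for $0\le i\le m$, where $\vt_{m+1}=0$. Then $\zeta\in S^0_{1,0}$, $\zeta=1$ on $\supp\chi_i$, and
\[
 \vt_i,\chi_i\in S^0_{\rho_i,1-\rho_i}\subset\cS_j\qquad\text{for }0\le j\le i .
\]
Take $R_m^\e\ge2$. Then $\vt_i=\pi/2$ wherever $\vt_{i+1}\ne0$, and so
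\begin{equation}\label{partition}
 \sum_i\chi_i^2=\sin^2\vt_0,\qquad\chi_{i-1}\chi_i=\sin\vt_i\cos\vt_i,\qquad\chi_i\chi_j=0\quad(|i-j|\ge2).
\end{equation}
Also $\chi_i\cos\vt_0=0$ for $i\ge1$. Put $\chi_*=1-\sum_m(1-\cos\vt_0^m)$.

For $i<m$, the symbol $\chi_i$ is supported in
\[
 Z_i=\{0\le\min\nolimits_lh_l\le2\la^{\rho_{i+1}-1}\}.
\]
In each fiber this set lies in three spherical layers of relative thickness $O(\la^{\rho_{i+1}-1})$, and $t\le2\log\la$ on it. Hence
\[
 \vol(Z_i\cap\{\la\le\La\})\le C\La^{n-1+\rho_{i+1}}\log\La ,
\]
with $C$ independent of $m$. We draw two conclusions. First,
\begin{equation}\label{thin}
 Z=\bigcup\nolimits_mZ_0^m\quad\text{has growth }n-\tfrac12 .
\end{equation}
Second,
\begin{equation}\label{volume}
 \vol(\supp\chi_i\cap\{\la\le\La\})=O(\La^{n-1/2+(i+6)\e}),\qquad0\le i\le m .
\end{equation}
For $i=m$ this holds because the exponent equals $n+\e$.

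\subsubsection*{The transform in one shell}
Let $\varrho$ act on $L^2(M,\cL)=L^2(M)\otimes\cL$ in the second factor only. Then $[\varrho(A),\Op(b)]=\Op([\varrho(A),b])$ exactly. Let $\Psi(M)$ act on
\[
 H=L^2(M,\mathbb C\oplus\cL^-)=L^2(M)\oplus L^2(M,\cL^-)
\]
by $\ha\oplus\varrho(A)$. Put $W_i=\Op(\Pi+\zeta(w_i-\Pi))$ for $1\le i\le m$, and
\[
 G_i=W_i\cdots W_1\Op(\chi_iw_0):H\longrightarrow L^2(M,\cL),\qquad0\le i\le m .
\]

\begin{lemma}\label{shell}
One has $\sum_iG_i^*G_i\approx\Op(\sin^2\vt_0)$ and
\[
 G_iG_i^*\approx\Op(\chi_i^2e_i),\qquad G_iG_{i-1}^*\approx\Op(\chi_i\chi_{i-1}w_i),\qquad G_iG_j^*\approx0\quad(|i-j|\ge2).
\]
\end{lemma}

\begin{proof}
The symbols $w_i$ do not all lie in one class to which (C2) applies, so we multiply only neighbors. Put $X_i=\Op(\chi_i)$, $E_j=\Op(\zeta e_j)$, $W_0=\Op(\zeta w_0)$, and $U_j=W_j\cdots W_0$. Then $G_i\approx U_iX_i$ and $X_i^*\approx X_i$.

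Let $j\le i$. By (C1) and (C2) in the class $\cS_j$, the operator $X_i$ commutes with $W_j$, $W_j^*$, and $E_j$ up to $\approx$. For the same reason, Proposition~\ref{chain},\,1) shows that the relations
\[
 W_j^*W_j\approx E_{j-1},\qquad W_jW_j^*\approx E_j,\qquad E_jW_j\approx W_j\approx W_jE_{j-1}
\]
hold after multiplication by $X_i$. By induction on $j$, we get $X_iU_j^*U_j\approx X_i$ and $X_iU_jU_j^*\approx X_iE_j$. Consequently,
\[
 G_i^*G_i\approx X_i^2,\qquad G_iG_i^*\approx E_iX_i^2,\qquad G_iG_{i-1}^*\approx W_iX_iX_{i-1}.
\]
It remains to use \eqref{partition} and the relation $X_iX_l\approx\Op(\chi_i\chi_l)$, which holds for all $i,l$ by (C2) in $\cS_0$. Note that $\chi_i\chi_{i-1}\in\cS_i$.
\end{proof}

Let $T^m$ be the self-adjoint tridiagonal matrix with indices $0,\dots,m$ and entries
\[
 T^m_{00}=0,\qquad T^m_{ii}=\operatorname{Re}\Op(\chi_i^2e_i),\qquad T^m_{i,i-1}=\Op(\chi_i\chi_{i-1}w_i)\quad(i\ge1).
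\]

\begin{lemma}\label{exponents}
Put $p_m=\frac{2n-1+13\e}{1-16\e}$ and $q_m=\frac{2n+13\e}{1-16\e}$. If $R_m$ is large enough, then
\[
 \|[\varrho(A),T^m]\|_{p_m}+\sum_{i=1}^m\|[\varrho(A),W_i\cdots W_1]\|_{q_m}\le2^{-m}\|A\|_{C^1}.
\]
All these commutators are Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Put $\gamma=\frac12+i\e$. By Proposition~\ref{chain},\,3) and (C1), the commutators of $\varrho(A)$ with $w_i$ and $e_i$ have order $-(\gamma-8\e)\le-(1-16\e)\gamma$. Their rank is $O(\la^{(n-1)(2\gamma-1)})$.

By \eqref{volume}, the integral of this rank over $\supp\chi_i\cap\{\la\le\La\}$ is $O(\La^\alpha)$ with
\[
 \alpha=(n-1)(2\gamma-1)+n-1+\gamma+6\e=(2n-1)\gamma+6\e\le(2n-1+12\e)\gamma .
\]
Over $\supp\zeta$ the exponent is $(n-1)(2\gamma-1)+n+\e\le(2n+2\e)\gamma$. Now apply Lemma~\ref{schatten},\,1) and the Leibniz rule. The last statement holds because the symbols of the commutators with $W_i$ and with the entries of $T^m$ have compact support and bounded rank.
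\end{proof}

\subsubsection*{The choice of the shells}
Let $\pi$ be the natural representation of $\cA$ in
\[
 \cH=\bigl(\cH_0\oplus L^2(M,\cL^-)\bigr)\oplus\bigoplus_{m\ge10}\bigoplus_{i=0}^mL^2(M,\cL).
\]
Let $G:H\to\cH$ have the components $G_*=(\Ga_0\oplus1)\Op(\chi_*)$ and $G_i^m$. Let $G_\flat$ be obtained from $G$ by replacing the components with $i\ge1$ by zero. Put
\[
 E=G_\flat G_\flat^*+\bigoplus\nolimits_mT^m .
\]

We compare $G^*G$ with $1$ and $GG^*$ with $E$, expanding $\chi_*$ as a sum over the shells. The terms that involve a single shell cancel up to $\approx$, by Lemma~\ref{shell}, (C2), and the identity $\chi_i\cos\vt_0=0$ for $i\ge1$. A term that involves two shells $m'<m$ contains a product of two operators, or their adjoints, with symbols of the form $\chi_iw_0$ or $1-\cos\vt_0$. These symbols have disjoint supports and both lie in $\cS_0^m$, since $\cS_0^{m'}\subset\cS_0^m$. By (C2), such a term tends to zero as $R_m\to\infty$. So each error term is controlled by the last shell it involves, and only finitely many are attached to a given $m$.

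We can therefore choose $R_{10},R_{11},\dots$ successively so that Lemma~\ref{exponents} applies and the following conditions hold.
\begin{itemize}
\item[(a)] The norms of the errors attached to $m$ have sum at most $2^{-m}$.
\item[(b)] $\|W_i\cdots W_1\|\le2$ for all $i$. This is possible by (C2).
\item[(c)] The derivatives of orders $1,\dots,m$ of the symbols $(\chi_iw_0)_i$ and $\cos\vt_0$ satisfy the estimates of $S^0_{1/2,1/2}$ with constant $1$. This is possible because each derivative in $\cS_0$ has a spare factor $\la^{-3\e}$.
\item[(d)] $\|(\varrho(A)-A(x,\xi))g\|\le\|A\|_{C^1}\la^{-1/2+6\e}$ for $\la\ge R_m$.
\end{itemize}
By (c), the symbols $\chi_*$ and $(\chi_i^mw_0^m)_{m,i}$ belong to $S^0_{1/2,1/2}$, and the sums over the shells converge strongly, together with their adjoints. By (b), $G$ is bounded. By (a),
\begin{equation}\label{close}
 \|G^*G-1\|\le2^{-9},\qquad\|E-GG^*\|\le2^{-9}.
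\end{equation}

\begin{lemma}\label{adm}
The operator $G$ is $2n$-admissible, and $E$ is $(2n-1)$-admissible.
\end{lemma}

\begin{proof}
On $L^2(M,\cL^-)$, the operators $G_*$ and $\Op(\chi_i^mw_0^m)$ intertwine the representations exactly. So we consider them on $L^2(M)$.

By \eqref{defect}, modulo $\cI\subset\fS_{2n-1}$ we have
\[
 \pi_0(a)G_*-G_*\ha\equiv Y\Op(\la^{-1/2}\sin\vt)\Op(\chi_*)+\Ga_0[\ha,\Op(\chi_*-1)].
\]
Up to a compact set, both $\supp\chi_*\cap\{\ell\ge0\}$ and $\supp d\chi_*$ lie in $Z$. By \eqref{thin} and Lemma~\ref{schatten},\,2) and~3), $G_*$ is $(2n-1)$-admissible.

For $b=(\chi_i^mg^m)_{m,i}\in S^0_{1/2,1/2}$ we have
\[
 \varrho(A)\Op(b)-\Op(b)\ha=\Op\bigl((\varrho(A)-A)b\bigr)+\bigl(\Op(Ab)-\Op(b)\ha\bigr).
\]
By (d) and (C1), the symbol $(\varrho(A)-A)b$, of rank at most one, lies in $S^{-s}_{1/2,1/2}$ for every $s<1/2$. Since $\supp b$ has growth $n$, Lemma~\ref{schatten},\,1) and~2) show that $\Op(b)$ is $2n$-admissible. The symbol $(\chi_0^mg^m)_m$ is supported in $Z$, so the same argument shows that its operator is $(2n-1)$-admissible. Hence $G_\flat$ is $(2n-1)$-admissible.

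Finally, $p_m\to2n-1$ and $q_m\to2n$. By Lemma~\ref{exponents}, $\bigoplus T^m$ is $(2n-1)$-admissible and $\bigoplus_{m,i}W_i^m\cdots W_1^m$ is $2n$-admissible. Both statements follow.
\end{proof}

\subsubsection*{End of the proof}
By \eqref{close}, the self-adjoint operator $E$ is within $2^{-8}$ of the projection onto $\Ran G$. Its spectral projection $P$ for $(\frac12,\infty)$ is therefore given by a Cauchy integral, and is $(2n-1)$-admissible by Lemma~\ref{adm}. Moreover, $P$ is within $2^{-7}$ of the projection onto $\Ran G$, so $PG:H\to\Ran P$ is invertible. Take the unitary $V:L^2(M)\to H$ from Lemma~\ref{absorb} and put
\[
 \Ga=PG(G^*PG)^{-1/2}V .
\]
This is a $2n$-admissible isometry with range $\Ran P$. Thus $K(\ha)=\Ga^*D(\ha)\in\fS_q$ for all $q>2n$, and assertion~2 is proved.\qed

\section{Lower bounds}

In this section $(\pi,\Ga)$ is an arbitrary Toeplitz representation and $U\subset S^*M^\circ$ is a nonempty open set. We identify $A\in C_0^\infty(U)$ with the symbol $(A,0)$.

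\subsection{The obstruction from the index}

For singular integral operators, a cutoff at the dimension is known from Janson--Wolff~\cite{JaWo}. Index obstructions to the smoothness of extensions appear in~\cite{DoVo,Gong}. The following argument uses only the index, so it applies to every Fredholm module in the given $K$-homology class.

\begin{proposition}\label{lowp}
There is an $A\in C_0^\infty(U)$ for which $s_j([P,\pi(A)])$ is not $o(j^{-1/(2n-1)})$.
\end{proposition}

\begin{proof}
Assume the contrary, put $d=2n-1\ge3$, and omit $\pi$ from the notation. Choose real $y_0,\dots,y_d\in C_0^\infty(U)$ such that $y=(y_1,\dots,y_d)$ is a coordinate system near $\supp y_0$ and $y_0=1$ on a coordinate cube. Put $C_l=[P,y_l]$.

The cube contains $N\asymp r^{-d}$ disjoint balls of radius $r$. Let $E_z$ be the joint spectral projection of $y$ for the ball with center $z$. These projections are mutually orthogonal, and $d>2$. Hence
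\[
 \sum_z\|C_lE_z\|^2\le\sum_{j\le N}s_j(C_l)^2=o(N^{1-2/d})\qquad\text{as }r\to0 .
\]
So for some $z=z(r)$ we have $\max_l\|C_lE_z\|=o(r)$.

For a smooth function $f$ compactly supported in the open unit ball, put $f_r=y_0f((y-z)/r)$. Since $E_z$ commutes with $y$, Duhamel's formula gives $\|[P,e^{i\tau\cdot y}]E_z\|\le C|\tau|\max_l\|C_lE_z\|$. By Fourier inversion, $\|[P,f_r]E_z\|\to0$. Choose a real $\widetilde f$ of the same kind with $f\widetilde f=f$. Then
\[
 [P,f_r]=[P,f_r]E_z\widetilde f_r+f_rE_z[P,\widetilde f_r]\longrightarrow0\quad\text{in norm}.
\]

Apply this to the entries of a matrix $f$ for which $1+f$ is unitary and represents the Bott generator of $K^1(\mathbb R^d)$. For small $r$, the operator $P(1+f_r)P$ is then invertible on $\Ran P$. But its index equals that of a pseudodifferential operator with symbol $1+f_r$, which is $\pm1$ by the index theorem in $\mathbb R^n$ \cite[\S19.3]{Hor}. This is a contradiction.
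\end{proof}

\subsection{The obstruction from the uncertainty principle}

The next statement is close in spirit to the lower bound of Golse--Paul~\cite{GoPa} for the distance between a classical and a quantum state.

\begin{proposition}\label{lowD}
Each of the following is impossible.
\begin{itemize}
\item[\textup{i)}] $s_j(D(\ha))=o(j^{-1/(2n)})$ for all $\ha$ with symbol in $C_0^\infty(U)$.
\item[\textup{ii)}] $s_j(D(\ha))=o(\omega_j)$ for all $\ha\in\Psi(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $n\ge2$, there are real interior symbols $A,B$ whose Poisson bracket is not identically zero. In case~i) we take them in $C_0^\infty(U)$. In case~ii) we take them independent of $t$, with nonzero bracket, for large $t$. Choose self-adjoint operators $\ha,\hb\in\Psi(M)$ with these interior symbols and with kernels supported within distance $1$ of the diagonal. We take the kernels compactly supported in case~i) and translation invariant for large $t$ in case~ii).

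In case~i), put $Q=1$. In case~ii), let $Q$ be the projection onto the closure of $\pi(C_0(S^*M^\circ))\cH$. In both cases $Q$ commutes with $\pi$, and $Q\pi([a,b])=0$. Put $K_a=\Ga^*Q\pi(a)\Ga-\ha$, and define $K_b$ and $K_1$ in the same way. Expanding
\[
 Y=D(\ha)^*QD(\hb)-D(\hb)^*QD(\ha),
\]
we obtain $Y+[\ha,\hb]=[\hb,K_a]+[K_b,\ha]+\ha K_1\hb-\hb K_1\ha$. Hence, for any trace class operator $C$,
\begin{equation}\label{trace}
 \Tr C[\ha,\hb]=-\Tr CY+\Tr K_a[C,\hb]+\Tr K_b[\ha,C]+\Tr K_1(\hb C\ha-\ha C\hb).
\end{equation}

Choose $c\in C_0^\infty(T^*M^\circ\setminus0)$ supported over a small coordinate ball, with $\int c\,\{A,B\}\ne0$. In case~ii), the ball is taken far out on the cylinder. Let $C_h$ be the operator $c(x,-ih\partial_x)$ with a fixed cutoff on the right. In case~i), put $L=1$ and $C=C_h$. In case~ii), let $C$ be the sum of $L=\lfloor\frac1{20}\log h^{-1}\rfloor$ consecutive integer translates of $C_h$ along the cylinder. Put $N=\lceil Lh^{-n}\rceil$.

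By the semiclassical calculus, as $h\to0$ the left-hand side of \eqref{trace} is asymptotic to a nonzero multiple of $hN$. Further, $\|C\|=O(1)$ and $\|C\|_1=O(N)$. Each of the three operators $C'$ multiplying $K_a$, $K_b$, $K_1$ in \eqref{trace} satisfies $\|C'\|=O(h)$ and $\|C'\|_1=O(hN)$. We show that the right-hand side of \eqref{trace} is $o(hN)$, which is a contradiction.

In case~i) we have $s_j(Y)=o(j^{-1/n})$. In case~ii) we have $s_j(Y)=o(\omega_j^2)$ and $\omega_N^2\asymp h$. In both cases,
\[
 |\Tr CY|=O\Bigl(\sum_{j\le N}s_j(Y)\Bigr)=o(hN).
\]
In the same way, $|\Tr TC'|=O\bigl(h\sum_{j\le N}s_j(T)\bigr)=o(hN)$ for every compact $T$. This settles case~i), in which $K_a$, $K_b$, $K_1$ are compact.

In case~ii), $K_a=K(\ha)-\Ga^*\pi(a)(1-Q)\Ga$, and similarly for $K_b$ and $K_1$. The symbol of the multiplication operator $e^{-t}$ lies in $C_0(S^*M^\circ)$. Therefore
\[
 (1-Q)\Ga e^{-t}=-(1-Q)D(e^{-t})\in\fS_{4n}.
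\]
The kernels of the operators $C'$ are supported in $t\le L+O(1)$, where $e^t=O(h^{-1/20})$. By H\"older's inequality, the additional traces are
\[
 O\bigl(h^{-1/20}\,h\,N^{1-1/(4n)}\bigr)=O(h^{1/5}\,hN)=o(hN).\qedhere
\]
\end{proof}

\subsection{Proof of assertions 3 and 4}

Assertions~1 and~2 give all pairs $(p,q)$ in \eqref{range}. Conversely, consider a representation of type $(p,q)$. Proposition~\ref{lowp} gives $p>2n-1$. By \eqref{DD}, $D(\ha)\in\fS_{2q}$, so Proposition~\ref{lowD},\,i) gives $q>n$. Next,
\begin{equation}\label{split}
 (1-P)D(\ha)=(1-P)[\pi(a),P]\Ga,\qquad\Ga^*D(\ha)=K(\ha)-K(1)\ha ,
\end{equation}
and $\Ga^*$ is bounded below on $\Ran P$. Hence $D(\ha)\in\fS_{\max(p,q)}$, and the same proposition gives $\max(p,q)>2n$. This proves assertion~3.

If either estimate in assertion~1 held with $o$, then \eqref{split} or \eqref{DD} would give $s_j(D(\ha))=o(\omega_j)$ for all $\ha$. This contradicts Proposition~\ref{lowD},\,ii). The proof of Theorem~\ref{main} is complete.\qed

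\begin{remark}
The necessity of \eqref{range} uses only symbols in $\mathbb C+C_0^\infty(U)$. Also, by \eqref{minusone}, the condition $K(\ha)\in\fS_{2n}$ does not depend on the choice of $\ha$ for a given $a$. So assertions~3 and~4 of \cite[Theorem~1.3]{NRSS} cannot both hold for $n\ge2$ and $k\le2n$, whatever transform is used. We do not know whether assertion~2 of Theorem~\ref{main} can be refined to $s_j([P,\pi(a)])=O(j^{-1/(2n-1)})$.
\end{remark}

\appendix
\section{Manifolds with corners}

Let $M$ be a compact manifold with corners of dimension $n\ge2$, with embedded boundary hypersurfaces $\Sigma$ and a $b$-metric of product type. Let $\Psi(M)$ be the algebra of zero-order operators in the small $b$-calculus. The symbol $a$ now consists of the interior symbol $A$ and the indicial operators $\hA_\Sigma$ on the cylinders $\Sigma\times\mathbb R$, and $\cA$ is the closure of the algebra of these symbols (see Melrose--Nistor~\cite{MeNi}).

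\begin{theorem}
Assertions~\textup2 and~\textup3 of Theorem~\textup{\ref{main}} hold for $M$. There is also a Toeplitz representation with isometric $\Ga$ that has type $(p,q)$ for all $p>2n$ and $q>n$.
\end{theorem}

\begin{proof}
Let $e^{-t_\Sigma}\le1$ be the boundary defining functions, and put $t=c(1+\sum t_\Sigma^2)^{1/2}$. We use a finite atlas of product charts. Since $\vol\{t\le T\}=O(T^n)$, the volume estimates above change only by powers of $\log\La$. Replace $\cI$ by $\bigcap_{q>n}\fS_q$. The proof of Lemma~\ref{schatten},\,1), with dyadic decomposition in both $\la$ and $t$, shows that this ideal contains $\Psi_+^{-1}$ and $(1+t)^{-1}\Psi_u^{-1}$.

For small $c$, choose smooth real functions $\chi_\Sigma$ of the variables $t_{\Sigma'}$, homogeneous of degree zero at infinity, such that $\sum\chi_\Sigma^2=1$ outside a compact set and $\chi_\Sigma$ is supported in the part of the collar of $\Sigma$ where $t_\Sigma\ge t$. In Subsection~\ref{first}, replace $\chi X'$ by $\bigoplus_\Sigma\chi_\Sigma X'$, and build $\cT$ from translates of finitely many cutoffs.

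The operator $\hA_\Sigma\chi_\Sigma-\chi_\Sigma\ha$ is the sum of $[\ha,\chi_\Sigma]\in(1+t)^{-1}\Psi_u^{-1}$ and a rapidly decreasing operator of order zero whose principal symbol is $O(e^{-t})$ with all derivatives. Thus \eqref{far} holds for each $\Sigma$, with $\sum\chi_\Sigma^2$ in place of $\chi^2$. Then \eqref{Gprop} and \eqref{defect} follow as before, and we obtain the representation with $p>2n$ and $q>n$.

Section~2 uses the structure of the singularities only through \eqref{defect} and the volume estimates. The proof of the necessity of \eqref{range} is local in the interior. Both therefore apply.
\end{proof}

\end{document}
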